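\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\begin{document}

\begin{center}
{\Large\bf The complex Toda chains with arbitrary spectrum --\\[5pt]
large time asymptotics and bound states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The large time asymptotics are found for every solution of the complex Toda
chain (CTC) with fixed ends related to any simple Lie algebra. Nothing is
assumed about the spectrum of the Lax matrix. Each solution splits into
clusters whose scattering data are given explicitly. Neighboring clusters
with equal velocities recede like $\ln t$ or $2\ln t$, and the pattern is the
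weighted Dynkin diagram of a nilpotent orbit. It is also shown that a simple,
purely imaginary spectrum does not guarantee a bound state, even generically.
For the series ${\bf A}_r$--${\bf D}_r$ and for ${\bf E}_6$, ${\bf E}_7$ the
nonresonant bound states with given spectrum form exactly one convex family
for each element of the Weyl group. For $sl(N)$ they are characterized by the
positivity of $N-1$ Hankel matrices.
\end{abstract}

\section{Introduction}

The complex Toda chain (CTC) related to a simple Lie algebra $\g$ of rank $r$
is the system
\begin{equation}\label{eq:CTC}
\frac{d^2q}{dt^2}=\sum_{k=1}^r H_k\,e^{-\alpha_k(q)} .
\end{equation}
Here $t$ is real, $q(t)$ lies in the complex Cartan subalgebra $\h$, the
$\alpha_k$ are the simple roots and the $H_k$ are the simple coroots. Other
normalizations of $H_k$ amount to a constant shift of $q$. For
$\g\simeq sl(N)$ the model describes adiabatically a train of $N$ solitons of
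the nonlinear Schr\"odinger (NLS) equation \cite{GUED}, and $\re\alpha_k(q)$
measures the distance between the solitons $k$ and $k+1$.

The following is known about the behavior for large $t$:
\begin{itemize}
\item The particles of the real Toda chain (RTC) become free
\cite{Moser,Kos,GW}. The real chains with indefinite metric may blow up, and
the blow-ups are governed by the Weyl group \cite{KY,CK1}.

\item Gerdjikov, Evstatiev and Ivanov \cite{GEI1,GEI2} studied the CTC for the
classical series. For simple spectrum they divided the solutions into free,
bound and mixed regimes according to the real parts of the eigenvalues. They
computed the asymptotics in the free regime and for a bound pair, and gave
examples of degenerate solutions. The cases $N=2,3$ are examined in
\cite{GEKDU}.

\item For a nilpotent Lax matrix the $\tau$-functions are polynomials
\cite{GEI1,CK2}, so the distances grow logarithmically. Such growth is also
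known for kink clusters \cite{JL} and multiple-pole NLS solutions
\cite{Olm,Sch}.

\item Toda systems of Levi subalgebras arise as limits of real Toda solutions
along the faces of Weyl chambers, see \cite{Nie}.
\end{itemize}

Our first aim is an asymptotic formula valid for all $\g$ and all initial
data, with any combination of Jordan cells and equal velocities
(Theorem~\ref{th:1}). The second is to decide which solutions really are bound
states (Theorems~\ref{th:2} and~\ref{th:3}). In \cite{GEI1,GEKDU} a generic
solution with imaginary spectrum is regarded as bound. We shall see that for
$N=3$ this already fails on a set of positive measure, and we find the missing
condition.

\section{Comparison between the nondegenerate and the degenerate CTC}

Let $G$ be the simply connected group of $\g=\n_-\oplus\h\oplus\n_+$ and let
$U_\pm=\exp\n_\pm$. We write $W$ for the Weyl group, $s_k$ for its generators,
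$w_0$ for its longest element and $H_\alpha$ for the coroots. The coroot and
coweight lattices are $Q^\vee\subset P^\vee\subset\h_\R$, and
$\rho^\vee=\frac12\sum_{\alpha>0}H_\alpha$. The Chevalley generators are
$E_{\pm k}$, and $E_\pm=\sum_kE_{\pm k}$. For a dominant weight $\omega$ let
$|\omega\ra$ be the highest weight vector and $\la\omega|$ the dual covector.

Put $\tau_\omega=e^{\omega(q)}$ and $\tau_k=\tau_{\omega_k}$, where $\omega_k$
are the fundamental weights. Then (\ref{eq:CTC}) reads
\begin{equation}\label{eq:bil}
\tau_k\ddot\tau_k-\dot\tau_k^2=\prod_{j\ne k}\tau_j^{-\alpha_k(H_j)} .
\end{equation}
The $\tau_k$ are entire, and we use them to continue $q$ through its
singularities. Formulas for $q$ are understood modulo $2\pi iQ^\vee$. We need
three facts, essentially due to Kostant \cite{Kos0,Kos}, which hold for any
spectrum.

\medskip
S1) The Lax matrix is $L=E_++\dot q+\sum_ke^{-\alpha_k(q)}E_{-k}$. Every
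element of $E_++\h+\n_-$ is regular. If its semisimple part is conjugate to
$\lambda\in\h$, then a unique element of $U_-$ conjugates it to
$X_\lambda=E_++\lambda$. The same is true with $+$ and $-$ interchanged. We
call $\lambda=\kappa+i\eta$, with $\kappa,\eta\in\h_\R$, the spectrum. It plays
the role of $-2\zeta$ in \cite{GEI1}.

\medskip
S2) Let $\bar w_0$ be the product of the elements
$\bar s_k=e^{-E_k}e^{E_{-k}}e^{-E_k}$ along a reduced word for $w_0$. Put
$\sigma=\bar w_0e^{i\pi\rho^\vee}$, so that $\Ad\sigma\,E_\pm=E_\mp$. The
solutions with spectrum $\lambda$ correspond one-to-one to the elements $z$ of
the centralizer of $X_\lambda$ in $G$:
\begin{equation}\label{eq:z}
\tau_\omega(t)=\la\omega|g(t)|\omega\ra,\qquad g(t)=z\,e^{tX_\lambda}\sigma .
\end{equation}
Indeed, $\dot g=X_\lambda g=g(E_-+w_0\lambda)$. Inserting $g=n_-e^qn_+$ with
$n_\pm\in U_\pm$ gives
\[
\Ad n_-^{-1}X_\lambda=L=\Ad(e^qn_+)(E_-+w_0\lambda)
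\]
and shows that $n_-^{-1}\dot n_-$ is the $\n_-$-part of $L$. This implies
(\ref{eq:CTC}). Conversely, by S1) the same two equalities determine $n_\pm$,
and hence $z$, from the initial data. Lemma~\ref{lem:2} below shows that none
of the functions (\ref{eq:z}) vanishes identically.

\medskip
S3) Let $\Delta_\lambda$ be the set of roots vanishing on $\lambda$, and let
$\n_\lambda$ be spanned by its positive root vectors. Removing the other root
vectors from $X_\lambda$ height by height, we get
$X_\lambda=\Ad u\,(\lambda+Y)$ with $u\in U_+$ and $Y\in\n_\lambda$. By
regularity $Y$ is a principal nilpotent of the centralizer of $\lambda$. So
$z=ue^\varphi e^yu^{-1}$, where $\varphi\in\h$, $e^{\alpha(\varphi)}=1$ for
$\alpha\in\Delta_\lambda$, $y\in\n_\lambda$ and $[y,Y]=0$. Thus
\begin{equation}\label{eq:tau}
\tau_\omega(t)=\la\omega|u\,e^{\varphi+t\lambda}e^{y+tY}u^{-1}\sigma|\omega\ra .
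\end{equation}
We call $(\lambda,\varphi,y)$ the scattering data. Conjugating $z$ and
$X_\lambda$ by $U_-$ does not change (\ref{eq:z}), and $e^\varphi$ is central
in the centralizer of $\lambda$. Hence replacing $\lambda$ by $w\lambda$,
$w\in W$, replaces $\varphi$ by $w\varphi$.

\medskip
In the nondegenerate case $\Delta_\lambda$ is empty and $Y=y=0$. In general we
measure the degeneration by
\begin{equation}\label{eq:h}
h=\sum_{\alpha\in\Delta_\lambda,\ \alpha>0}H_\alpha .
\end{equation}
Each simple root of $\Delta_\lambda$ takes the value $2$ on $h$. We call
$\lambda$ \emph{sorted} if for every $\alpha>0$ the first nonzero entry of
\begin{equation}\label{eq:sort}
\bigl(\alpha(\kappa),\ \alpha(h),\ \alpha(\eta)\bigr)
\end{equation}
is positive. The triple is never zero, so its sign defines a system of positive
roots. This system agrees with the given one on $\Delta_\lambda$. Hence every
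$\lambda$ can be sorted by an element of $W$. For sorted $\lambda$ put
\[
I=\{k:\alpha_k(\kappa)=0\},\qquad J=\{k\in I:\alpha_k(h)=0\},
\]
and let $\g_I\supset\g_J\supset\h$ be the corresponding Levi subalgebras. The
root system $\Delta_J$ of $\g_J$ consists of the roots vanishing on $\kappa$
and $h$. None of them vanishes on $\eta$.

\section{Solutions of the CTC and their leading terms}

We start with the product formula behind the phase shifts of the RTC
\cite{Kos,GW}. The proof is included to fix the constant.

\begin{lemma}\label{lem:1}
If $\Delta_\lambda$ is empty, then
$\la\omega|u^{-1}\sigma|\omega\ra=\prod_{\alpha>0}
\bigl(i/\alpha(\lambda)\bigr)^{\omega(H_\alpha)}$.
\end{lemma}

\begin{proof}
The element $e^{cE_{-k}}$ with $c=\alpha_k(\lambda)$ conjugates $X_\lambda$ to
$X_{s_k\lambda}$ and lies in $U_+\bar s_kc^{H_k}U_+$. Repeating this along a
reduced word for $w_0$, we get $n\in U_-$ with
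\[
\Ad n\,X_\lambda=X_{w_0\lambda},\qquad
n\in U_+\,\bar w_0\prod_{\alpha>0}\alpha(\lambda)^{H_\alpha}\,U_+ .
\]
So the covector $\la\omega|\sigma^{-1}n$ takes the value
$\prod_{\alpha>0}(\alpha(\lambda)/i)^{\omega(H_\alpha)}$ on $|\omega\ra$ and the
value $1$ on $\sigma|\omega\ra$. Both this covector and $\la\omega|u^{-1}$ are
left eigenvectors of $X_\lambda$ with eigenvalue $\omega(\lambda)$, so for
generic $\lambda$ they are proportional. Since
$\la\omega|u^{-1}|\omega\ra=1$, the formula follows for generic $\lambda$, and
then by continuity.
\end{proof}

For sorted $\lambda$ and $\alpha>0$ define
\begin{equation}\label{eq:beta}
d_\alpha=\begin{cases}\alpha(\lambda),&\alpha\notin\Delta_\lambda,\\
\alpha(h)/2,&\alpha\in\Delta_\lambda,\end{cases}
\qquad\quad
\beta=\varphi+\sum_{\alpha>0}H_\alpha\ln\frac{i}{d_\alpha}.
\end{equation}
By a trigonometric polynomial we mean a finite sum $\sum a_je^{if_jt}$ with
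arbitrary real frequencies $f_j$.

\begin{lemma}\label{lem:2}
Let $\lambda$ be sorted. Then for $t\to\infty$
\begin{equation}\label{eq:lead}
\tau_\omega(t)=t^{\omega(h)}e^{\omega(\kappa)t}\bigl(P_\omega(t)+O(1/t)\bigr),
\end{equation}
where $P_\omega$ is a trigonometric polynomial whose term of highest frequency
is $e^{\omega(\beta)+i\omega(\eta)t}$.
\end{lemma}

\begin{proof}
Put $m=\omega(h)$. For each weight $\mu$ of the representation, $\omega-\mu$ is
a sum of positive roots, so $\mu(\kappa)\le\omega(\kappa)$. Let $V^0$ be the sum
of the weight spaces with $\mu(\kappa)=\omega(\kappa)$. The other weights give
exponentially smaller terms in (\ref{eq:tau}).

By (\ref{eq:sort}) the weights of $V^0$ satisfy $\mu(h)\le m$. If $\mu(h)=m$
and $\mu\ne\omega$, then $\mu(\eta)<\omega(\eta)$. Also $\mu(h)\ge-m$, because
the longest element of the Weyl group of $\Delta_\lambda$ fixes $\kappa$ and
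sends $h$ to $-h$. Elements of $\n_\lambda$ raise the $h$-weight by at least
$2$. Hence on $V^0$
\[
e^{y+tY}=t^m\bigl(Y^m/m!+O(1/t)\bigr),
\]
and the image of $Y^m$ has $h$-weight $m$. This proves (\ref{eq:lead}) with a
trigonometric polynomial whose frequencies do not exceed $\omega(\eta)$. The
coefficient of $e^{i\omega(\eta)t}$ is
\begin{equation}\label{eq:coef}
e^{\omega(\varphi)}\la\omega|Y^mu^{-1}\sigma|\omega\ra/m!\,.
\end{equation}

To evaluate it take $\lambda_\epsilon=\lambda+\epsilon h/2$, which is
nondegenerate for small $\epsilon\ne0$. Remove from $X_{\lambda_\epsilon}$ the
root vectors outside $\Delta_\lambda$, as in S3). This requires division only by
$\alpha(\lambda_\epsilon)$ with $\alpha\notin\Delta_\lambda$. So
$X_{\lambda_\epsilon}=\Ad u_\epsilon(\lambda_\epsilon+Y_\epsilon)$ with
$Y_\epsilon\in\n_\lambda$, and $u_\epsilon\to u$, $Y_\epsilon\to Y$ as
$\epsilon\to0$. For $\epsilon\neq0$ write
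$\lambda_\epsilon+Y_\epsilon=\Ad v_\epsilon\,\lambda_\epsilon$ with
$v_\epsilon\in\exp\n_\lambda$. The covector $\xi=\la\omega|v_\epsilon^{-1}$ is
supported on $V^0$ and satisfies
$\xi(\epsilon h/2+Y_\epsilon)=\epsilon m\xi/2$.

Decompose $\xi=\sum_{j=0}^m\xi_j$ with $\xi_jh=(m-2j)\xi_j$, and
$Y_\epsilon=\sum_{a\ge1}Y_{\epsilon,a}$ with
$[h,Y_{\epsilon,a}]=2aY_{\epsilon,a}$. Then
\[
\xi_0=\la\omega|,\qquad
\epsilon j\,\xi_j=\sum_{a=1}^j\xi_{j-a}Y_{\epsilon,a}.
\]
By induction $\epsilon^j\xi_j\to\la\omega|Y_{0,1}^j/j!$. Therefore
$\epsilon^m\xi\to\la\omega|Y_{0,1}^m/m!=\la\omega|Y^m/m!$. On the other hand,
Lemma~\ref{lem:1} for $\lambda_\epsilon$ gives
\[
\xi\,u_\epsilon^{-1}\sigma|\omega\ra=\prod_{\alpha>0}
\bigl(i/\alpha(\lambda_\epsilon)\bigr)^{\omega(H_\alpha)} .
\]
By (\ref{eq:h}) the roots of $\Delta_\lambda$ contribute exactly the power
$\epsilon^{-m}$. Multiplying by $\epsilon^m$ and letting $\epsilon\to0$, we find
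that (\ref{eq:coef}) equals $e^{\omega(\beta)}$.
\end{proof}

Everything above applies without change to a Levi subalgebra, that is, to the
subchain
\begin{equation}\label{eq:sub}
\frac{d^2q^+}{dt^2}=\sum_{k\in J}H_k\,e^{-\alpha_k(q^+)},\qquad q^+\in\h .
\end{equation}
This system consists of a uniform motion in the center of $\g_J$ and of one CTC
for each connected component of $J$. We call these components \emph{clusters}.

\section{Large time asymptotics}

\begin{theorem}\label{th:1}
Let $\g$ be any simple Lie algebra and $q$ any solution of (\ref{eq:CTC}), with
sorted scattering data $(\lambda,\varphi,y)$. Let $q^+$ be the nondegenerate
solution of (\ref{eq:sub}) with the data $\lambda$ and
\begin{equation}\label{eq:phi+}
\varphi^+=\varphi+\sum_{\alpha>0,\ \alpha\notin\Delta_J}
H_\alpha\ln\frac{i}{d_\alpha}.
\end{equation}

{\rm(a)} Formula (\ref{eq:lead}) holds with
$P_\omega(t)=e^{\omega(q^+(t)-\kappa t)}$.

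{\rm(b)} For $t\to\infty$ outside a set of density zero,
\begin{equation}\label{eq:main}
q(t)=h\ln t+q^+(t)+O\Bigl(\frac{\ln t}{t}\Bigr),\qquad
\re q^+(t)=\kappa t+O(\ln\ln t).
\end{equation}
If $\re q^+-\kappa t$ is bounded, there is no exceptional set and the first
error term is $O(1/t)$.

{\rm(c)} For $k\in I$ the number $\alpha_k(h)$ is $0$, $1$ or $2$. The
labelings of $I$ which occur are exactly the weighted Dynkin diagrams of those
nilpotent orbits of $\g_I$ that are principal in some Levi subalgebra of
$\g_I$.
\end{theorem}

\begin{proof}
(a) The $\tau_k$ are exponential polynomials, so (\ref{eq:lead}) may be
differentiated. Write $P_k=P_{\omega_k}$ and insert (\ref{eq:lead}) into
(\ref{eq:bil}):
\[
P_k\ddot P_k-\dot P_k^2+O(1/t)=t^{-\alpha_k(h)}e^{-\alpha_k(\kappa)t}
\Bigl(\prod_{j\ne k}P_j^{-\alpha_k(H_j)}+O(1/t)\Bigr).
\]
The factor before the bracket equals $1$ for $k\in J$ and tends to zero
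otherwise. A trigonometric polynomial which tends to zero vanishes identically.
Hence the functions $e^{\omega_k(\kappa)t}P_k$ are the $\tau$-functions of a
solution of (\ref{eq:sub}).

Apply Lemma~\ref{lem:2} for $\g_J$ to this solution and compare the leading
terms. Its sorted spectrum is $\lambda$, and its constant (\ref{eq:beta}) is
again $\beta$. For $\g_J$ the sum in (\ref{eq:beta}) runs over $\Delta_J$ only.
This gives (\ref{eq:phi+}).

(b) Each $P_k$ is the restriction of a nonzero real-analytic function on a torus
to a dense linear flow. The zero set of this function has measure zero. By
Weyl's equidistribution theorem the upper density of $\{t:|P_k(t)|\le\delta\}$
tends to zero with $\delta$. So $\min_k|P_k(t)|\ge1/\ln t$ outside a set of
density zero. If $\re q^+-\kappa t$ is bounded, the $|P_k|$ are bounded below
for all $t$. In both cases take the logarithm of (\ref{eq:lead}).

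(c) The centralizer of $\lambda$ is the centralizer of $\eta$ in $\g_I$. It is a
Levi subalgebra of $\g_I$, and every conjugacy class of Levi subalgebras arises
from some $\eta$. By (\ref{eq:h}), $h$ is the neutral element of its principal
$sl(2)$. By (\ref{eq:sort}), $h$ is dominant for $\g_I$. So the numbers
$\alpha_k(h)$, $k\in I$, form the weighted Dynkin diagram of the corresponding
orbit. They lie in $\{0,1,2\}$ by Dynkin's theorem \cite{CM}.
\end{proof}

The exceptional set cannot be omitted, since $q^+$ may have infinitely many
singularities. The limit $t\to-\infty$ needs no separate treatment. Conjugating
(\ref{eq:z}) by $e^{i\pi\rho^\vee}$ shows that $q(-t)$ has the data
$(-\lambda,\varphi+2\pi i\rho^\vee)$, and one sorts these and applies the
theorem. The parameter $y$ does not enter the leading terms at either end.

The three regimes of \cite{GEI1} are now distinguished by $J$ instead of $I$.

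\medskip
{\bf D1) Separating particles: $J=\emptyset$.} For all large $t$
\[
q(t)=\lambda t+h\ln t+\beta+O(1/t).
\]
The case $I=\emptyset$ is the free regime of \cite{GEI1,GEI2}.

\medskip
{\bf D2) One cluster: $J=\{1,\dots,r\}$.} Here $\kappa=h=0$ and $q^+=q$. This
case is the subject of Section~5.

\medskip
{\bf D3) Mixed regimes.} The $k$-th distance grows linearly if $k\notin I$. It
grows like $\ln t$ or $2\ln t$ if $k\in I\setminus J$. For $k\in J$ it follows
the internal motion of a cluster.

\medskip
{\bf ${\bf A}_r$-series: $N=r+1$.} An eigenvalue $\lambda_a$ of multiplicity
$m_a$ gives $m_a$ particles moving along the curves
\[
\re\lambda_a\,t+(m_a+1-2j)\ln t,\qquad j=1,\dots,m_a .
\]
The particles on one curve form a cluster. Thus two Jordan cells with equal
velocities share clusters if their sizes have equal parity, and interlace
otherwise. For example, let $a>0$. For $\lambda=(ia,-2ia,ia)$ we have
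$h=(1,0,-1)$, and both distances grow like $\ln t$. For
$\lambda=(ia,-ia,ia,-ia)$ we have $h=(1,1,-1,-1)$, and two oscillating pairs
recede like $2\ln t$.

\section{On the bound states of CTC}

We call a solution a \emph{bound state} if $\re q$ is bounded on $\R$. By
Lemma~\ref{lem:2} this requires $\kappa=h=0$. So let $\lambda=i\eta$ with $\eta$
inside the dominant chamber. Then
\[
\tau_k(t)=T_k(\varphi+i\eta t),\qquad
T_k(\phi)=\la\omega_k|ue^{\phi}u^{-1}\sigma|\omega_k\ra .
\]
By compactness, the solution is a bound state if and only if no $T_k$ vanishes
on the closure of $\varphi+i\R\eta$ in $\h/2\pi iQ^\vee$. Put
\[
\Omega=\{x\in\h_\R:\ T_k(x+i\theta)\ne0\ \text{ for all $k$ and all }
\theta\in\h_\R\}.
\]
If $\eta$ is \emph{nonresonant}, that is, the $\alpha_k(\eta)$ are rationally
independent, the criterion becomes $\re\varphi\in\Omega$.

For any $\eta$ we call a bound state \emph{robust} if all nearby data
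$(i\eta',\varphi')$ also give bound states. Robustness is equivalent to
$\re\varphi\in\Omega$. Indeed, this condition is open in $(\eta,\varphi)$. If it
fails, the zero of $T_k$ persists for nearby nonresonant $\eta'$ by Hurwitz's
theorem, and yields nearby solutions which are not bound. In particular every
nonresonant bound state is robust.

For $w\in W$ the function $e^{-w\omega_k(\phi)}T_k(\phi)$ is a polynomial in the
variables $z_j=e^{-w\alpha_j(\phi)}$. By S3) and Lemma~\ref{lem:1} its constant
term is
\begin{equation}\label{eq:vert}
\prod_{\alpha>0}\bigl(w\alpha(\eta)\bigr)^{-\omega_k(H_\alpha)}\ne0 .
\end{equation}
Let $\Omega_w$ be the set of $x\in\h_\R$ for which these $r$ polynomials have no
zeros in the closed polydisc $|z_j|\le e^{-w\alpha_j(x)}$. It is a nonempty open
subset of $\Omega$.

\begin{theorem}\label{th:2}
Let $\g$ be of type ${\bf A}_r$, ${\bf B}_r$, ${\bf C}_r$, ${\bf D}_r$,
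${\bf E}_6$ or ${\bf E}_7$. Then $\Omega$ is the disjoint union of the $|W|$
sets $\Omega_w$, and each of them is convex. For $\re\varphi\in\Omega_w$
\begin{equation}\label{eq:bound}
q(t)=w^{-1}(\varphi+i\eta t)-\sum_{\alpha>0}H_\alpha\ln\bigl(w\alpha(\eta)\bigr)
+\tilde q(t),
\end{equation}
where $\tilde q$ is an absolutely convergent power series without constant term
in the variables $e^{-w\alpha_j(\varphi+i\eta t)}$.
\end{theorem}

The main point is that there are no other robust bound states. For the proof we
use the functions
\[
F_k(\phi)=e^{-i\pi\omega_k(\rho^\vee)}T_k(\phi+i\pi\rho^\vee).
\]
Up to the factor $e^{\omega_k(\phi)}$ they are polynomials in
$e^{-\alpha_j(\phi)}$. They have three properties.

\medskip
P1) With $\partial_\eta$ the derivative along $\eta$, equation (\ref{eq:bil})
becomes
\begin{equation}\label{eq:F}
F_k\,\partial_\eta^2F_k-(\partial_\eta F_k)^2=\prod_{j\ne k}F_j^{-\alpha_k(H_j)} .
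\end{equation}

P2) The $F_k$ have real coefficients and are positive on $\h_\R$. Indeed,
$u=au_\eta a^{-1}$, where $a=e^{-i\pi\rho^\vee/2}$ and the real element
$u_\eta\in U_+$ diagonalizes $X_\eta$. So
$T_k=\la\omega_k|u_\eta e^\phi u_\eta^{-1}\bar w_0|\omega_k\ra$ has real
coefficients, and passing to $F_k$ only changes their signs. For real $x$ all
$F_k(x+s\eta)$ are positive when $s$ is large, by (\ref{eq:vert}) with $w=1$. By
(\ref{eq:F}) they define a solution of the RTC in the time $s$. Such a solution
has no singularities, so $F_k(x)>0$.

\medskip
P3) For $j\ne k$ the functions $F_j$ and $F_k$ have no common factor other than
a monomial. Indeed, by (\ref{eq:vert}) the Newton polytope of $F_k$ is
$\conv W\omega_k$. Its support function is linear on each Weyl chamber and bends
only across the walls between the chambers $w$ and $ws_k$. The Newton polytope
of a common factor is a Minkowski summand of both $\conv W\omega_j$ and
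$\conv W\omega_k$. So its support function bends nowhere, and it is a point.

\medskip
We also use the following facts on amoebas \cite{FPT}. If a Laurent polynomial
has no zeros on the torus $x+i\h_\R$, its winding numbers there define a lattice
point of its Newton polytope, called the order at $x$. The set of $x$ with a
given order is open and convex. It is stable under translation by the outer
normal cone of the polytope at that point.

For $x\in\Omega$ let $\mu_k\in\conv W\omega_k$ be the order of $F_k$. It differs
from $\omega_k$ by an element of the root lattice. Define a linear map of
$\h_\R$ by
\[
M\theta=\sum_k\mu_k(\theta)H_k .
\]
It preserves $Q^\vee$ and is locally constant in $x$. Recall that a nonzero
$\nu\in P^\vee$ is minuscule if $\alpha(\nu)\in\{0,\pm1\}$ for all roots. In that
case $W\nu$ is the set of shortest vectors in $\nu+Q^\vee$. Minuscule coweights
exist exactly for the types listed in Theorem~\ref{th:2} \cite{Bour}.

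The next lemma is proved by a Sturm-type count. The rule by which the signs
change at a zero is the one used for indefinite real chains in \cite{KY,CK1}.
We apply it along a coweight instead of along the time flow.

\begin{lemma}\label{lem:3}
Let $x\in\Omega$ and $\nu\in P^\vee$. Then $M\nu\in W\nu+2Q^\vee$. If $\nu$ is
minuscule, then $M\nu\in W\nu$.
\end{lemma}

\begin{proof}
Let $\nu\ne0$, and let $\nu^+$ and $\nu^-$ be the dominant and the antidominant
members of $W\nu$. Then
\[
F_k(x+\zeta\nu)=e^{\zeta\omega_k(\nu^-)}p_k(e^\zeta),
\]
where $p_k$ is a real polynomial of degree at most
$n_k=\omega_k(\nu^+-\nu^-)$. After a small change of $x$ we may assume that its
constant term and its coefficient of degree $n_k$ are nonzero. By P2) both are
positive, and $p_k$ has no positive roots. By P3) the common zeros of $F_j$ and
$F_k$ in $\h_\R+i\pi\nu$ have codimension at least two. So we may also assume
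that no two of the $p_k$ share a negative root.

Let $z=e^{s+i\pi}<0$. Call $\gamma\in\nu+Q^\vee$ a \emph{label} at $z$ if
\[
e^{-i\pi\omega_k(\gamma)}F_k\bigl(x+(s+i\pi)\nu\bigr)>0\quad\text{for all }k,
\]
that is, if $p_k(z)$ has the sign $(-1)^{\omega_k(\gamma-\nu^-)}$. A label is
unique modulo $2Q^\vee$. Near $z=0$ a label is $\nu^-$, and near $z=-\infty$ a
label is $\nu^+$.

Let $z$ decrease through a sign change of $p_k$, with label $\gamma$ just before
it. At the root, (\ref{eq:F}) gives
\[
\prod_{j\ne k}F_j^{-\alpha_k(H_j)}=-(\partial_\eta F_k)^2 .
\]
The left side is a positive multiple of $e^{i\pi(2\omega_k-\alpha_k)(\gamma)}$,
while $\partial_\eta F_k$ is a real multiple of $e^{i\pi\omega_k(\gamma)}$. Hence
$\alpha_k(\gamma)$ is odd, and $s_k\gamma=\gamma-\alpha_k(\gamma)H_k$ is a label
just after the root. Starting from $\nu^-$ we thus obtain labels
$\gamma(z)\in W\nu$ along the negative axis.

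By the argument principle, $\omega_k(M\nu-\nu^-)$ is the number of roots of $p_k$
in the unit disc. Nonreal roots come in pairs, so this number has the parity of
the number of sign changes in $(-1,0)$. Thus $M\nu$ is a label at $-1$, which
proves the first claim.

Now let $\nu$ be minuscule. Each sign change of $p_k$ then adds $\pm H_k$ to
$\gamma$. The last label $\gamma_\infty\in W\nu$ is congruent to $\nu^+$ modulo
$2Q^\vee$, so $(\gamma_\infty+\nu^+)/2\in\nu+Q^\vee$. This vector cannot be
shorter than $\nu$, and therefore $\gamma_\infty=\nu^+$. To pass from $\nu^-$ to
$\nu^+$ one must add $H_k$ at least $n_k$ times. So all $n_k$ roots of $p_k$ are
simple and negative, and each adds $H_k$. Counting those in $(-1,0)$ gives
$M\nu=\gamma(-1)\in W\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $x\in\Omega$. By Lemma~\ref{lem:3} the map $M$ is injective on
$Q^\vee/2Q^\vee$. Hence $\det M$ is odd, and $|\det M|\ge1$. For a minuscule
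$\nu$ the same lemma shows that $M$ maps the body $\conv W\nu$ into itself.
Comparing volumes, $M$ maps it onto itself and so permutes $W\nu$. Therefore $M$
preserves $\sum_{\gamma\in W\nu}\gamma\otimes\gamma$. Since $W$ acts
irreducibly, this tensor is a multiple of the invariant metric, and $M$ is
orthogonal.

Put $\rho=\sum_k\omega_k$. The weight $\sum_k\mu_k=\rho\circ M$ has the length of
$\rho$ and lies in $\sum_k\conv W\omega_k=\conv W\rho$. So it equals $w\rho$ for
some $w$. Now $\mu_k(w\rho^\vee)\le\omega_k(\rho^\vee)$, with equality only for
$\mu_k=w\omega_k$. Summing over $k$ shows that $\mu_k=w\omega_k$ for all $k$.

The normal cone at each $w\omega_k$ contains the closed chamber $w$. So the
polynomials defining $\Omega_w$ have no zeros with $z_1\cdots z_r\ne0$ in a
slightly larger open polydisc. Their zero sets there must then be unions of
coordinate hyperplanes, and are empty by (\ref{eq:vert}). Thus $x\in\Omega_w$.

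Conversely, on $\Omega_w$ these polynomials have holomorphic logarithms near the
closed polydisc, so the orders are $w\omega_k$. Hence $\Omega_w$ is exactly the
set where the orders are $w\omega_1,\dots,w\omega_r$. These sets are convex and
disjoint. The Taylor series of the logarithms, together with (\ref{eq:vert}),
give (\ref{eq:bound}).
\end{proof}

Every proper connected subdiagram of a Dynkin diagram has one of the types
listed in Theorem~\ref{th:2}. So the theorem applies, with the data
(\ref{eq:phi+}), to every cluster in regime D3) of every simple Lie algebra.

\medskip
{\bf ${\bf A}_r$-series: $N=r+1$.} Here the condition can be written out. Take
$L(0)$ in symmetric form, with diagonal entries $\dot q_k(0)$ and off-diagonal
entries $e^{(q_{k+1}(0)-q_k(0))/2}$. Let its eigenvalues $i\eta_1,\dots,i\eta_N$
be distinct and purely imaginary, now in any order. Let $r_j$ be the first
components of the eigenvectors, normalized by $v^Tv=1$, and put
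$c_j=e^{q_1(0)}r_j^2$. Moser's solution \cite{Moser,GEI1} gives
\begin{equation}\label{eq:Moser}
|\tau_k(t)|=\Bigl|\det\Bigl(\sum_{j=1}^Nc_je^{i\eta_jt}\eta_j^{a+b}
\Bigr)_{a,b=0}^{k-1}\Bigr| .
\end{equation}
Each $c_j$ is a nonzero constant times $e^{\varphi_j}$. So $\im\varphi$ changes
the phases of the $c_j$ arbitrarily, apart from an irrelevant common phase.
Introduce the real $k\times k$ Hankel matrices
\[
S_k^\pm=\Bigl(\sum_{j\le k}|c_j|\eta_j^{a+b}\pm\sum_{j>k}|c_j|\eta_j^{a+b}
\Bigr)_{a,b=0}^{k-1}.
\]

\begin{theorem}\label{th:3}
The solution is a robust bound state if and only if the eigenvalues can be
numbered so that $S_1^-,\dots,S_{N-1}^-$ are positive definite. In that case
$q_k(t)-i\eta_kt$ is bounded for each $k$, so the numbering is unique, and
\begin{equation}\label{eq:sharp}
\det S_k^-\le e^{\re(q_1(t)+\dots+q_k(t))}\le\det S_k^+ .
\end{equation}
For nonresonant $\eta$ the two bounds are the infimum and the supremum over $t$.
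\end{theorem}

\begin{proof}
Let the bound state be robust. By Theorem~\ref{th:2} we can number the
eigenvalues so that the order of $\tau_k$ is that of the monomial
$c_1\cdots c_k$. The determinant in (\ref{eq:Moser}) then stays nonzero when the
phases are changed and $c_{k+1},\dots,c_N$ are multiplied by any $s\in[0,1]$.
Choose the phase $+1$ for $j\le k$ and $-1$ for $j>k$. This gives a path of
nonsingular real symmetric matrices. It is positive definite at $s=0$ and equals
$S_k^-$ at $s=1$. Hence $S_k^->0$.

Conversely, consider the columns $|c_j|^{1/2}(1,\eta_j,\dots,\eta_j^{k-1})^T$.
Those with $j\le k$ form an invertible matrix $A$. Write the matrix of the
remaining ones as $AB$. Then $S_k^-=A(1-BB^T)A^T$, so $S_k^->0$ means $\|B\|<1$.
For arbitrary phases, collected in diagonal unitary matrices $Z_1$ and $Z_2$,
the determinant in (\ref{eq:Moser}) is
\[
(\det A)^2\,\det Z_1\,\det(1+Z_1^{-1}BZ_2B^T).
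\]
The last factor never vanishes and has a bounded continuous logarithm. This
proves robustness and the claim on $q_k-i\eta_kt$.

Hua's inequality \cite{Hua} states that
$|\det(1-CD^*)|^2\ge\det(1-CC^*)\det(1-DD^*)$ for strict contractions $C$, $D$.
With $C=-Z_1^{-1}BZ_2$ and $D=B$ it gives the lower bound in (\ref{eq:sharp}).
The upper bound follows from the Cauchy--Binet formula. Equality holds at
$Z_1=1$, $Z_2=\mp1$. A nonresonant trajectory comes arbitrarily close to both
points, up to a common phase.
\end{proof}

For $N=3$, with $\eta_{jk}=\eta_j-\eta_k$, the conditions read
\[
|c_1|>|c_2|+|c_3|,\qquad
|c_1c_2|\eta_{12}^2>|c_1c_3|\eta_{13}^2+|c_2c_3|\eta_{23}^2 .
\]
Suppose instead that $\eta$ is nonresonant and the $|c_j|$ are the sides of a
nondegenerate triangle. Then $\tau_1=0$ for some choice of the phases. At that
point $\tau_2=-\dot\tau_1^2\neq0$, because $\sum c_j=\sum\eta_jc_j=0$ would put
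all $c_j$ on one line through the origin. Since $e^{q_2-q_3}=\tau_2^2/\tau_1$ and
$e^{q_1-q_2}=\tau_1^2/\tau_2$, we obtain
\[
\limsup_{t\to\infty}\re(q_2-q_3)=+\infty,\qquad
\liminf_{t\to\infty}\re(q_1-q_2)=-\infty .
\]
The functions $\tau_1$ and $\tau_2$ have finitely many zeros on the torus of
phases, so almost all of these solutions are regular for every $t$. They form a
set of positive measure among the solutions with imaginary spectrum, and none of
them is a bound state.

\section{Conclusions}

Every solution of the CTC, for every simple Lie algebra, resolves into clusters
with the explicit scattering data (\ref{eq:phi+}). The real part of the spectrum
fixes the linear separation of the clusters. The nilpotent part of the Lax
matrix fixes their logarithmic separation through its weighted Dynkin diagram.

Whether a cluster is bound depends on $\varphi$ as well as on the spectrum. The
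robust bound states form one convex family for each element of the Weyl group.
For $sl(N)$, Theorem~\ref{th:3} gives a finite test on the initial data and the
range of the oscillations. It may help in selecting quasi-equidistant soliton
trains, although our results concern the CTC and not the NLS equation itself.

One point remains open. For a single cluster filling the whole diagram of
${\bf G}_2$, ${\bf F}_4$ or ${\bf E}_8$, the criterion $\re\varphi\in\Omega$ still
holds, and the $\Omega_w$ are still convex components of $\Omega$ on which
(\ref{eq:bound}) is valid. These algebras have no minuscule coweight, and we have
not excluded further components.

\end{document}
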